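\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\field}{K}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Containment counterexamples for points in $\pr N$]{A short proof of the Harbourne--Seceleanu containment counterexamples for points in $\pr N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of all but one of the points of $\pr N$ with coordinates in a field of $s$ elements.
Harbourne and Seceleanu found three families of triples $(N,r,s)$ for which $I^{(Nr-N+1)}\not\subseteq I^r$.
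We prove all three at once by an elementary argument, using one generating function and one sum over
the finite field. The argument shows that containment fails whenever $0<Nr-s<\min(N,r)$.
\end{abstract}


\maketitle

\section{Introduction}

Let $\field$ be a field and let $R=\field[x_0,\ldots,x_N]$ be the homogeneous coordinate ring of $\pr N$.
Write $I_\pi\subset R$ for the ideal of a point $\pi\in\pr N(\field)$. A finite set $X$ of such points has ideal
$I=\bigcap_{\pi\in X}I_\pi$, whose symbolic powers are the ideals $I^{(m)}=\bigcap_{\pi\in X}I_\pi^m$.

By \cite{refELS,refHoHu}, one always has $I^{(Nr)}\subseteq I^r$. Extending a question of Huneke,
Harbourne conjectured \cite{refPrimer} that $Nr$ could be lowered to $Nr-N+1$. The first counterexample,
with $N=r=2$ over the complex numbers, is due to Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{refDST}.
An analogue in characteristic 3 was given in \cite{refBCH}.

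Counterexamples with larger $N$ and $r$ were found by Harbourne and Seceleanu \cite{refHS}.
Suppose that $\field$ has characteristic $p>0$ and contains a finite field $\field'$ of order $s$. Let $N\geq2$,
and let $X$ be the set of $\field'$-points of $\pr N$ with one point $q$ removed. They proved that
$I^{(Nr-N+1)}\not\subseteq I^r$ in each of these situations:
\begin{enumerate}
\item $s=p$ is odd, $r=2$ and $N=(p+1)/2$;
\item $s=p>(N-1)^2$, $p\equiv1\pmod N$ and $r=(p+N-1)/N$;
\item $s$ is odd, $N=2$ and $r=(s+1)/2$.
\end{enumerate}
The first two are their main theorems \cite[Theorems 4.9 and 4.10]{refHS}, and the third is
\cite[Proposition 3.2]{refHS}. (All numbering refers to the arXiv version.)

In this note we give one short proof of all three statements. It needs only the inequalities
\begin{equation}\tag{$*$}\label{hyp}
0<Nr-s<\min(N,r).
\end{equation}
The proof is in section \ref{proofsect} and depends on none of the papers cited.
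Section \ref{addsect} records some further counterexamples which \eqref{hyp} provides.

\subsection{Comparison with earlier proofs}
We keep the strategy of \cite{refHS}. One exhibits a form in $I^{(Nr-N+1)}$ which is nonzero at $q$,
and shows that every form of that degree in $I^r$ is zero at $q$. Both steps become simpler.

For the first step, \cite{refHS} uses a different form for each family. In case (3) it is a product of lines.
In cases (1) and (2) it is a multiple of an auxiliary polynomial $Q_{p-1,N}(x_0^{p-1},\ldots,x_N^{p-1})$. The
multiplicities of that polynomial are found by computing partial derivatives, deciding which binomial coefficients are divisible
by $p$, and projecting to coordinate subspaces, after which each of the two forms needs its own case analysis
\cite[Lemmas 4.2 and 4.4--4.6]{refHS}. We use a single form. It is modeled on that of
\cite[Lemma 4.6]{refHS}, with which it agrees in case (2) up to a power of $x_0$. What is new is to replace the
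auxiliary polynomial by a power series coefficient adapted to $N$ and $r$, and to read off its multiplicities
from the factorization
$$1+yt=(1+t)\Big(1+(y-1)\frac{t}{1+t}\Big).$$
No derivatives are taken, so $s$ need not be prime.

For the second step, \cite[Lemma 4.7 and Proposition 4.8]{refHS} uses basic double linkage and the
Cayley--Bacharach Theorem. The later computation of the resurgence of $I$ in \cite{refDHNSST} relies on the same
argument, and the survey \cite{refSS} refers to \cite{refHS} for the proofs of (1) and (2). We instead add up the
values of a form on $(\field')^{N+1}$. This device is classical: it is the one in the usual proof of the
Chevalley--Warning Theorem (see \cite{refAx} or \cite[Chapter I, \S2]{refSerre}).

\section{Counterexamples in $\pr N$ over finite fields}\label{proofsect}

Fix a finite subfield $\field'\subseteq\field$ of order $s$ and a $\field'$-point $q$ of $\pr N$, and let
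$I\subset R$ be the ideal of the other $\field'$-points. Choose coordinates over $\field'$ so that
$q=[1:0:\cdots:0]$, and set
$$y_i=x_i^{s-1}\qquad(0\leq i\leq N).$$

We always write a $\field'$-point as $\pi=[a_0:\cdots:a_N]$ with $a_i\in\field'$. For a form $f$, the inequality
$\ord_\pi f\geq m$ means that $f\in I_\pi^m$. This is equivalent to $f\in(x_0-a_0,\ldots,x_N-a_N)^m$.
Indeed, in coordinates for which $(a_0,\ldots,a_N)=(1,0,\ldots,0)$, both conditions say that each monomial of $f$
has degree at least $m$ in $x_1,\ldots,x_N$.

\begin{lem}\label{serieslem}
Let $b,k,e_0,\ldots,e_N$ be integers with $0\leq b<k<s$, and let $H$ be the coefficient of $t^k$ in
$$\Phi=\prod_{i=0}^N(1+y_it)^{e_i}\in R[[t]].$$
If $\pi=[a_0:\cdots:a_N]$ is a $\field'$-point with $\sum_{a_i\neq0}e_i\equiv b\pmod s$, then $\ord_\pi H\geq b+1$.
\end{lem}

\begin{proof}
Note that $H$ is a form of degree $k$ in $y_0,\ldots,y_N$. Let $\mm=(x_0-a_0,\ldots,x_N-a_N)$.
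We compute modulo $\mm^{b+1}$ and $t^s$, so that $(1+t)^s=1+t^s=1$.
If $a_i=0$, then $y_i=0$, because $s-1\geq b+1$. If $a_i\neq0$, then $y_i-1\in\mm$ and
$1+y_it=(1+t)(1+(y_i-1)w)$, where $w=t/(1+t)$. Hence
$$\Phi=(1+t)^b\prod_{a_i\neq0}\big(1+(y_i-1)w\big)^{e_i}.$$
Expand the last product as $\sum_j c_jw^j$ with $c_j\in\mm^j$. The terms with $j>b$ are zero, which leaves
$$\Phi=\sum_{j=0}^b c_j\,t^j(1+t)^{b-j}.$$
This has degree at most $b$ in $t$. Since $b<k<s$, comparing coefficients of $t^k$ gives $H\in\mm^{b+1}$.
\end{proof}

\begin{lem}\label{formlem}
If \eqref{hyp} holds, then there is a form $F\in I^{(Nr-N+1)}$ of degree $r(N(s-1)+1)-1$ with $F(q)\neq0$.
\end{lem}

\begin{proof}
Put $k=N(r-1)$. Condition \eqref{hyp} forces $r\geq2$, so $N\leq k$, and it can be rewritten as
$$s-N<k<s\qquad\text{and}\qquad k<s-N+r.$$
Let $H$ be the coefficient of $t^k$ in
$$\frac{(1+y_0t)^k}{(1+y_1t)\cdots(1+y_Nt)},$$
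and let
$$F=x_0^{r-1}(y_0-y_1)\cdots(y_0-y_N)\,H.$$
The degree of $F$ is $r-1+(N+k)(s-1)=r(N(s-1)+1)-1$. At $(1,0,\ldots,0)$ the series becomes $(1+t)^k$, so
$H$ and $F$ take the value 1 there. It remains to show that $\ord_\pi F\geq k+1$ for each $\field'$-point
$\pi=[a_0:\cdots:a_N]\neq q$. Let $n$ be the number of nonzero entries among $a_1,\ldots,a_N$, so that
$1\leq n\leq N$.

If $a_0\neq0$, then $n$ of the factors $y_0-y_i$ vanish at $\pi$, and Lemma \ref{serieslem} applies to $H$ with
$b=k-n$. Thus $\ord_\pi F\geq n+(k-n+1)=k+1$.

If $a_0=0$ and $n=N$, then Lemma \ref{serieslem} applies to $H$ with $b=s-N$. Counting the factor $x_0^{r-1}$, we get
$\ord_\pi F\geq(r-1)+(s-N+1)\geq k+1$.

If $a_0=0$ and $n<N$, choose $i\geq1$ with $a_i=0$. The factor $x_0(y_0-y_i)$ of $F$ lies in $(x_0,x_i)^s$, so
$\ord_\pi F\geq s\geq k+1$.
\end{proof}

We turn to the ordinary powers of $I$.

\begin{prop}\label{degprop}
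For $r\geq1$, every form in $I^r$ of degree less than $r(N(s-1)+1)$ vanishes at $q$.
\end{prop}

\begin{proof}
Such a form is a sum of products of $r$ forms in $I$, where each product has a factor $f$ of degree at most
$N(s-1)$. So it is enough to show that $f(q)=0$ for such an $f$. After multiplying $f$ by a power of $x_0$, we may assume
that $\deg f=N(s-1)$.

Recall that $\sum_{c\in\field'}c^e=0$ for $0\leq e<s-1$. (For $e=0$ the sum is $s\cdot1=0$. Otherwise it is unchanged
on multiplication by $g^e\neq1$, where $g$ generates the multiplicative group of $\field'$.)
In each monomial of $f$, one of the $N+1$ variables has exponent less than $s-1$. Hence the values of $f$ on
$(\field')^{N+1}$ sum to zero. As $f\in I$, only the nonzero multiples of $(1,0,\ldots,0)$ contribute, so
$$0=\sum_{0\neq c\in\field'}c^{N(s-1)}f(1,0,\ldots,0)=-f(1,0,\ldots,0).$$
Therefore $f(q)=0$.
\end{proof}

\begin{thm}\label{mainthm}
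Let $I\subset\field[x_0,\ldots,x_N]$ be the ideal of all but one of the points of $\pr N$ defined over a subfield
of order $s$. If $r$ is an integer with $0<Nr-s<\min(N,r)$, then $I^{(Nr-N+1)}\not\subseteq I^r$.
\end{thm}

\begin{proof}
The form $F$ of Lemma \ref{formlem} is in $I^{(Nr-N+1)}$, and by Proposition \ref{degprop} it is not in $I^r$.
\end{proof}

Statements (1)--(3) of the introduction now follow, the first two with the prime $p$ replaced by any prime power.

\begin{cor}\label{HScor}
Let $I$ be as in Theorem \ref{mainthm}, with $N\geq2$.
\begin{enumerate}
\item If $s$ is odd and $N=(s+1)/2$, then $I^{((s+3)/2)}\not\subseteq I^2$.
\item If $s>(N-1)^2$, $s\equiv1\pmod N$ and $r=(s+N-1)/N$, then $I^{(s)}\not\subseteq I^r$.
\item If $s$ is odd, $N=2$ and $r=(s+1)/2$, then $I^{(s)}\not\subseteq I^r$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), with $r=2$, and in (3), we have $Nr-s=1$ and $\min(N,r)=2$. In (2) we have $Nr-s=N-1$, and $r>N-1$ because
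$Nr>(N-1)^2+N-1=N(N-1)$. So \eqref{hyp} holds in each case.
\end{proof}

\section{Further counterexamples}\label{addsect}

Theorem \ref{mainthm} also allows the congruence $s\equiv1\pmod N$ to be weakened to $N\nmid s$.

\begin{cor}\label{newcor}
Let $\field$ be algebraically closed of characteristic $p>0$, and suppose that $N\geq2$ is not a power of $p$.
Then for infinitely many $r$ there is a finite set of points in $\pr N$ whose ideal $I$ satisfies
$I^{(Nr-N+1)}\not\subseteq I^r$.
\end{cor}

\begin{proof}
Let $s\geq N^2$ be any power of $p$ and let $r=\lceil s/N\rceil$. Since $N$ does not divide $s$, we have
$0<Nr-s<N\leq r$, so Theorem \ref{mainthm} applies.
\end{proof}

The set of points here changes with $r$. According to the recent preprint \cite{refBHM}, this is unavoidable: a fixed radical
ideal satisfies the containment for all large $r$.

\begin{rem}
Characteristic 2 is allowed. For instance, $(N,r,s)=(3,3,8)$ gives $I^{(7)}\not\subseteq I^3$ in $\pr3$.
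This does not conflict with \cite[Example 8.4.4]{refPrimer}, which is sometimes quoted as giving the containment in
characteristic 2 (see \cite[Theorem 3.8]{refSS}), since that example requires $r$ to be a power of the characteristic.
The same example shows that neither inequality in \eqref{hyp} can be made weak. Containment holds for
$(N,r,s)=(2,2,4)$, where $Nr-s=0$, and for $(N,r,s)=(3,2,4)$, where $Nr-s=\min(N,r)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{refAx}
J.\ Ax, \emph{Zeroes of polynomials over finite fields}, Amer.\ J.\ Math.\ 86 (1964), 255--261.

\bibitem{refPrimer}
T.\ Bauer, S.\ Di Rocco, B.\ Harbourne, M.\ Kapustka, A.\ Knutsen, W.\ Syzdek and T.\ Szemberg,
\emph{A primer on Seshadri constants}, Contemp.\ Math.\ 496 (2009), 33--70.

\bibitem{refBHM}
S.\ Bisui, T.\ H.\ H\`a and D.\ Mahato, \emph{Stable Harbourne conjecture and expected resurgence},
preprint (2026), arXiv:2612.03012.

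\bibitem{refBCH}
C.\ Bocci, S.\ Cooper and B.\ Harbourne, \emph{Containment results for ideals of various configurations of points
in $\pr N$}, J.\ Pure Appl.\ Algebra 218 (2014), 65--75, arXiv:1109.1884.

\bibitem{refDHNSST}
M.\ Dumnicki, B.\ Harbourne, U.\ Nagel, A.\ Seceleanu, T.\ Szemberg and H.\ Tutaj-Gasi\'nska,
\emph{Resurgences for ideals of special point configurations in $\pr N$ coming from hyperplane arrangements},
J.\ Algebra 443 (2015), 383--394, arXiv:1404.4957.

\bibitem{refDST}
M.\ Dumnicki, T.\ Szemberg and H.\ Tutaj-Gasi\'nska, \emph{Counterexamples to the $I^{(3)}\subset I^2$ containment},
J.\ Algebra 393 (2013), 24--29, arXiv:1301.7440.

\bibitem{refELS}
L.\ Ein, R.\ Lazarsfeld and K.\ Smith, \emph{Uniform bounds and symbolic powers on smooth varieties},
Invent.\ Math.\ 144 (2001), 241--252.

\bibitem{refHS}
B.\ Harbourne and A.\ Seceleanu, \emph{Containment counterexamples for ideals of various configurations of points
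in $\pr N$}, J.\ Pure Appl.\ Algebra 219 (2015), 1062--1072, arXiv:1306.3668.

\bibitem{refHoHu}
M.\ Hochster and C.\ Huneke, \emph{Comparison of symbolic and ordinary powers of ideals},
Invent.\ Math.\ 147 (2002), 349--369.

\bibitem{refSerre}
J.-P.\ Serre, \emph{A Course in Arithmetic}, Graduate Texts in Mathematics 7, Springer, 1973.

\bibitem{refSS}
T.\ Szemberg and J.\ Szpond, \emph{On the containment problem}, Rend.\ Circ.\ Mat.\ Palermo (2) 66 (2017),
233--245, arXiv:1601.01308.

\end{thebibliography}

\end{document}
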